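# An elementary proof of Spiro's random Turán theorem for powers of rooted trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spiro extended the Bukh–Conlon lower bound for Turán numbers of powers of rooted trees to the random graph $G_{n,p}$. His proof uses random polynomials, the Lang–Weil bound and an induction on forests. We give a short self-contained proof that needs none of these. Its main algebraic tool is the fact that $\nu$ polynomials in fewer than $\nu$ variables satisfy a polynomial relation. The proof includes Spiro's version for generalized Turán numbers, covers the optimal range of $p$, and applies to every connected rooted graph. It also answers a question of Spiro on rooted density.

## 1. Introduction

Graphs are finite and simple. A *rooted graph* is a pair $(F,R)$ with $\emptyset\ne R\subsetneq V(F)$. Let $e_S$ be the number of edges of $F$ meeting a vertex set $S$, and put
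$$\rho(F)=\min_{\emptyset\ne S\subseteq V(F)\setminus R}\frac{e_S}{|S|}.$$
The family $\mathcal F^\ell$ consists of all unions of $\ell$ distinct labelled copies of $F$ that agree on $R$. Thus a graph is $\mathcal F^\ell$-free when no $\ell$ distinct embeddings of $F$ into it agree on $R$.

Throughout, $H$ is a fixed graph with $v$ vertices and $e\ge1$ edges; the case $e=0$ is trivial. Put $m(H)=\max e(H')/v(H')$, taken over nonempty subgraphs $H'$ of $H$. Let $\mathcal N_H(G)$ be the number of copies of $H$ in $G$. Let $\mathrm{ex}(G,H,\mathcal F^\ell)$ be the maximum of $\mathcal N_H(G')$ over $\mathcal F^\ell$-free subgraphs $G'\subseteq G$. We omit $H$ when $H=K_2$.

### Previous results

Let $(T,R)$ be a rooted tree with $\rho(T)\ge b/a$, and let $\ell$ be large. Using Bukh's random algebraic method [2], Bukh and Conlon [3] proved that $\mathrm{ex}(K_n,\mathcal T^\ell)=\Omega(n^{2-a/b})$. Spiro's main theorem [12, Theorem 1.2] says that if $pn/\log n\to\infty$, then asymptotically almost surely (a.a.s.)
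$$\mathrm{ex}(G_{n,p},\mathcal T^\ell)=\Omega\big(p^{1-a/b}n^{2-a/b}\big).\tag{1}$$
More generally [12, Theorem 1.3], if also $np^{m(H)}\to\infty$, then a.a.s.
$$\mathrm{ex}(G_{n,p},H,\mathcal T^\ell)=\Omega\big(p^{e-ae/b}n^{v-ae/b}\big).\tag{2}$$
The hypothesis on $p$ is printed as $pn\log n\to\infty$ in the arXiv version of [12]. Section 6 explains why this is a misprint, and why a root is needed.

The bound (1) is known to be essentially sharp, for large enough $p$, for complete bipartite graphs [10] and theta graphs [9].

Spiro's is the only proof of (1) and (2) that I know. Recent work on related lower bounds uses the same algebraic machinery. The exposition [4] of the 2026 proof of the rational exponents conjecture quotes the Bukh–Conlon bound. Liu and Dai [7] prove a hypergraph version using the theorems of Heintz, Bézout and Lang–Weil.

### What is new

**Theorem 1.** Let $(F,R)$ be a connected rooted graph, and let $\rho=\rho(F)$. There are $\ell_0$ and $\gamma>0$, depending only on $(F,R)$ and $H$, with the following property. If $\ell\ge\ell_0$ and $np^{m(H)}\to\infty$, then a.a.s.
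$$\mathrm{ex}(G_{n,p},H,\mathcal F^\ell)\ge \gamma\,p^en^v(1+pn)^{-e/\rho}.$$

If $\rho\ge b/a$ and $pn=\Omega(1)$, then $(1+pn)^{-e/\rho}=\Omega((pn)^{-ae/b})$, so Theorem 1 gives (2). For $H=K_2$ the condition $np^{1/2}\to\infty$ is then automatic, and we get (1). The range $pn=\Omega(1)$ is best possible for both.

The main contribution is the proof, which simplifies that of [12] in three ways.

1. **One counting lemma does all the density work.** Lemma 2 replaces the induction on unions of copies, the induction on forests and the pigeonholing over quotient types [12, Lemmas 3.1, 4.1, 5.1 and Proposition 2.3]. It also shows that local isomorphisms never decrease rooted density. Spiro proved this for forests and raised the general case at the end of [12, Section 5].

2. **One polynomial identity replaces the algebraic geometry.** We show that the coordinates of all rooted copies lie in a set $Z$ such that a fixed nonzero polynomial vanishes on $Z^s$. Hence $Z$ is bounded. This removes varieties, the Lang–Weil bound, high moments and the deletion of bad root tuples.

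3. **The polynomial is not random.** One integer polynomial map colours all pairs, modulo every large prime. We find the copies of $H$ by choosing the most popular list of colours.

Beyond linear algebra, Bertrand's postulate and Chebyshev's inequality, we use only the following two facts.

**(A)** *If $g_1,\dots,g_\nu$ are integer polynomials in fewer than $\nu$ variables, then $P(g_1,\dots,g_\nu)=0$ identically for some nonzero integer polynomial $P$.*

Indeed, let $\delta\ge1$ bound the degrees. The $U^\nu$ products $g_1^{i_1}\cdots g_\nu^{i_\nu}$ with $0\le i_j<U$ lie in a rational vector space of dimension at most $(\nu\delta U)^{\nu-1}$. For large $U$ they are linearly dependent, and we clear denominators.

**(B)** *If a nonzero polynomial in $s$ variables over a field vanishes on $Z^s$, then $|Z|$ is at most its degree.*

This follows from the one-variable case by induction on $s$.

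### Credit for the ideas

The polynomial graphs and the use of interpolation come from [2, 3], and the use of symmetric polynomials from [8]. Colouring pairs by the values of a polynomial appears in Conlon and Tyomkyn [5]. Blagojević, Bukh and Karasev [1] constructed $K_{s,t}$-free graphs using generic polynomials, dimension counting and reduction modulo primes. Section 3 is an elementary argument in that spirit. I have not examined the original machine-generated proof behind [4], and I claim no priority for avoiding Lang–Weil when $p=1$.

The random labelling in Section 4 is that of [12, Proposition 2.2], and the idea goes back to [6, 11]. We analyse it with an average degree in place of the maximum degree. No result of these papers is assumed.

## 2. The density lemma

A graph homomorphism is *locally injective* if it is injective on the neighbourhood of every vertex. Write $\rho=\rho(F)$.

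**Lemma 2.** Let $K$ be a graph and $Y_0\subseteq V(K)$. Suppose that every vertex of $K$ lies in the image of some locally injective homomorphism $h:F\to K$ with $h(R)\subseteq Y_0$. Then
$$e(K)-e(K[Y_0])\ge\rho\,\big(v(K)-|Y_0|\big).$$

*Proof.* Write $e(Y)=e(K[Y])$. Choose a maximal set $Y\supseteq Y_0$ satisfying
$$e(Y)-e(Y_0)\ge\rho\,(|Y|-|Y_0|).$$
Suppose that $Y\ne V(K)$. Then for some $h$ as in the statement, the set $S=\{u:h(u)\notin Y\}$ is nonempty. It contains no root. For $j\ge1$, let $W_j$ be the set of vertices outside $Y$ that have at least $j$ preimages under $h$. Then $\sum_j|W_j|=|S|$.

By local injectivity, the edges of $F$ mapped to a given edge $xy$ form a matching. If there are $t$ of them, then $x$ and $y$ each have at least $t$ preimages. So $xy$ lies inside $Y\cup W_j$ for $j=1,\dots,t$. The edges meeting $S$ are exactly those whose images do not lie inside $Y$. Therefore
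$$\sum_j\big(e(Y\cup W_j)-e(Y)\big)\ \ge\ e_S\ \ge\ \rho|S|\ =\ \rho\sum_j|W_j|.$$
Hence some nonempty $W_j$ satisfies $e(Y\cup W_j)-e(Y)\ge\rho|W_j|$. This contradicts the maximality of $Y$. ∎

*Spiro's question.* A *local isomorphism* $(F,R)\to(F',R')$ in the sense of [12] is a vertex-surjective, locally injective homomorphism sending $R$ into $R'$. For each nonempty $X\subseteq V(F')\setminus R'$, apply Lemma 2 with $K=F'$ and $Y_0=V(F')\setminus X$. This gives $\rho(F')\ge\rho(F)$. The argument does not need $F$ to be connected or $R$ to be nonempty.

## 3. A colouring of the complete graph

From now on $F$ is connected. Then $\rho>0$, and we write $\rho=b/a$ in lowest terms.

**Lemma 3.** For every $k\ge1$ there are $L$ and $q_0$ such that the following holds for all primes $q\ge q_0$. The edges of the complete graph on $\mathbb F_q^b$ can be coloured with $q^a$ colours so that, if $M$ is the union of at most $k$ colour classes, then each map $R\to\mathbb F_q^b$ extends to at most $L$ locally injective homomorphisms $F\to M$.

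*Proof.* Put
$$s=b|R|+ak+1,\qquad d=2s\,e(F).$$
Let $X$ and $Y$ be $b$-tuples of variables. Call a polynomial $g$ *symmetric* if $g(X,Y)=g(Y,X)$. Over any field, the symmetric polynomials of degree at most $d$ have a basis consisting of the orbit sums of monomials under $X\leftrightarrow Y$. Using this basis, identify an $a$-tuple $f$ of such polynomials with its coefficient vector. The length $N$ of this vector does not depend on the field.

Let $q$ be an odd prime and $f\in\mathbb F_q^N$. Give each pair $\{\xi,\eta\}$ of distinct points of $\mathbb F_q^b$ the colour $f(\xi,\eta)\in\mathbb F_q^a$.

Take a list of colours $c=(c_1,\dots,c_k)$ and a map $r:R\to\mathbb F_q^b$. Consider all locally injective homomorphisms $h$ from $F$ to the union of these colour classes that extend $r$. Let $Z(f,c,r)\subseteq\mathbb F_q$ be the set of all coordinates of all the points $h(u)$, over all such $h$ and all $u\in V(F)$. There are at most $|Z(f,c,r)|^{b\,v(F)}$ such homomorphisms, so it suffices to bound the size of this set.

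**Claim.** There is a nonzero integer polynomial $P$ in $N+s$ variables, independent of $q,f,c,r$, such that
$$P(f,z_1,\dots,z_s)=0\ \text{ in }\mathbb F_q\qquad\text{for all }z_1,\dots,z_s\in Z(f,c,r).$$

The claim implies the lemma. View $P$ as a polynomial in $z_1,\dots,z_s$. One of its coefficients is a nonzero polynomial in $f$. By (B), this coefficient is nonzero at some $f_0\in\mathbb Z^N$. Hence $P(f_0,\cdot)$ is a nonzero polynomial modulo every sufficiently large prime $q$. Colour using $f_0$ modulo $q$. The claim and (B) give $|Z(f_0,c,r)|\le\deg P$ for all $c$ and $r$. So we may take $L=(\deg P)^{b\,v(F)}$.

We prove the claim in three steps.

*Step 1: a linear system.* For each $z_i$, choose a homomorphism $h_i$ witnessing that $z_i\in Z(f,c,r)$. Let $K$ consist of the images of the vertices and edges of $F$ under $h_1,\dots,h_s$. List its vertices as $x=(x_1,\dots,x_t)$. Then $t\le s\,v(F)$ and $e(K)\le s\,e(F)$, and each $z_i$ is one of the $bt$ coordinates of $x$. Lemma 2, with $Y_0=r(R)$, gives
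$$bt-a\,e(K)\le b|R|.\tag{3}$$

For each edge $x_ix_j$ of $K$, choose an index $\kappa(ij)\in\{1,\dots,k\}$ such that
$$f(x_i,x_j)-c_{\kappa(ij)}=0.$$
These are $a\,e(K)$ homogeneous linear equations in the vector $w=(f,c)\in\mathbb F_q^{N+ak}$. Write them as $A(x)w=0$. The entries of $A$ are integer polynomials in the coordinates of $x$.

*Step 2: the equations are independent.* Let $\{\xi,\eta\}$ be an edge of $K$. Any other edge has an endpoint $\zeta\notin\{\xi,\eta\}$. There is an affine function $\lambda$ with $\lambda(\zeta)=0$ and $\lambda(\xi)\lambda(\eta)\ne0$, since a random affine function vanishing at $\zeta$ fails with probability at most $2/q<1$.

Multiply the polynomials $\lambda(X)\lambda(Y)$, taking one for each other edge. The product is symmetric and has degree at most $d$. It vanishes on every edge of $K$ except $\{\xi,\eta\}$, where it is nonzero. Taking linear combinations, we see that a symmetric polynomial of degree at most $d$ can take arbitrary prescribed values on the edges of $K$. So $A(x)$ has full row rank.

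*Step 3: counting parameters.* Reorder the columns so that $A=(B\ \ C)$, where $B$ is square and $\det B(x)\ne0$. Split $w=(w',w'')$ accordingly, and put $y=w''/\det B(x)$. Then
$$w'=-\operatorname{adj}(B(x))\,C(x)\,y,\qquad w''=\det B(x)\,y.$$
Hence $(f,z_1,\dots,z_s)=\Phi(x,y)$ for a list $\Phi$ of $N+s$ integer polynomials. By (3), the number of variables in $(x,y)$ is
$$bt+\big(N+ak-a\,e(K)\big)\le N+b|R|+ak=N+s-1.$$
By (A), there is a nonzero integer polynomial $P_\Phi$ with $P_\Phi\circ\Phi=0$. This is an identity over $\mathbb Z$, so $P_\Phi(f,z_1,\dots,z_s)=0$ in $\mathbb F_q$.

The list $\Phi$ is determined by four pieces of data:

- the graph $K$, regarded as a graph on $\{1,\dots,t\}$;
- the function $\kappa$;
- the order of the columns;
- the positions of $z_1,\dots,z_s$ among the coordinates of $x$.

Since $t\le s\,v(F)$, only finitely many lists $\Phi$ arise as $q,f,c,r$ and the $z_i$ vary. Fix one $P_\Phi$ for each, and take $P=\prod_\Phi P_\Phi$. ∎

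## 4. Arbitrary host graphs

For a copy $J$ of $H$ in a graph $G$, let $\partial J$ be the number of edges of $G$ with exactly one endpoint in $V(J)$.

**Proposition 4.** There are $\ell_0$ and $\gamma'>0$, depending only on $(F,R)$ and $H$, with the following property. Let $G$ be any graph containing $H$, and let $D$ be the average of $\partial J$ over the copies $J$ of $H$ in $G$. Then, for all $\ell\ge\ell_0$,
$$\mathrm{ex}(G,H,\mathcal F^\ell)\ge\gamma'(1+D)^{-e/\rho}\,\mathcal N_H(G).$$

*Proof.* Apply Lemma 3 with $k=e$, and set $\ell_0=L+1$. By Bertrand's postulate there is a prime $q\ge q_0$ with
$$2v(v+D)\le q^b=O(1+D).$$
Give the vertices $u$ of $G$ independent uniform labels $\phi(u)\in\mathbb F_q^b$. Simultaneously delete every edge whose ends have equal labels, and both edges of every two-edge path whose ends have equal labels. On the remaining spanning subgraph $G_0$, the map $\phi$ is a locally injective homomorphism to the complete graph on $\mathbb F_q^b$.

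A copy $J$ survives unless one of its vertices shares its label with another vertex in $J$ or adjacent to $J$. This has probability at most $v(v+\partial J)/q^b$, whose average over $J$ is at most $1/2$. Fix $\phi$ so that at least half of the copies survive.

Give each edge $uu'$ of $G_0$ the colour of $\{\phi(u),\phi(u')\}$ from Lemma 3. For each surviving copy, list the colours of its $e$ edges in any order. There are at most $q^{ae}$ possible lists. Let $G'$ be the spanning subgraph of $G_0$ formed by the colours in the most popular list. Then
$$\mathcal N_H(G')\ge\tfrac12q^{-ae}\,\mathcal N_H(G)=\Omega\big((1+D)^{-e/\rho}\big)\,\mathcal N_H(G).$$

It remains to show that $G'$ is $\mathcal F^\ell$-free. Suppose that $g_1,\dots,g_\ell$ are distinct embeddings $F\to G'$ that agree on $R$. The maps $\phi\circ g_i$ are locally injective homomorphisms into a union of at most $e$ colour classes, and they agree on $R$.

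These maps are also distinct. Suppose that $\phi\circ g_i=\phi\circ g_j$. If $g_i$ and $g_j$ agree at a vertex, then they agree at all its neighbours, because $\phi$ is locally injective on $G'$. They agree at a root and $F$ is connected, so $g_i=g_j$.

Lemma 3 now gives $\ell\le L$, a contradiction. ∎

## 5. Proof of Theorem 1

We only need to estimate $\mathcal N_H(G)$ and $D$ for $G=G_{n,p}$. For a fixed graph $Q$, let $X_Q$ be the number of embeddings of $Q$ in $G_{n,p}$, and put $\mu_Q=n^{v(Q)}p^{e(Q)}$. Edge-disjoint embeddings appear independently. Grouping the other pairs by their intersection gives the standard estimates
$$\mathbb E X_Q=(1-o(1))\mu_Q,\qquad \operatorname{Var}X_Q=O\Big(\sum_{Q'\subseteq Q,\ e(Q')\ge1}\frac{\mu_Q^2}{\mu_{Q'}}\Big).$$

Let $\omega=np^{m(H)}$, which tends to infinity. For large $n$, every nonempty $Q'\subseteq H$ has $\mu_{Q'}\ge\omega^{v(Q')}\ge\omega$.

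For $u\in V(H)$, let $H_u$ be $H$ with a new leaf attached at $u$. Then $\mu_{H_u}=pn\,\mu_H$. Every $Q'\subseteq H_u$ with an edge has $\mu_{Q'}\ge\omega\min\{1,pn\}$, since the new leaf, if present, contributes a factor $n$ or $pn$. Consequently
$$\operatorname{Var}X_H=o(\mu_H^2),\qquad \operatorname{Var}X_{H_u}=o\big((1+pn)^2\mu_H^2\big).$$

By Chebyshev's inequality, a.a.s. $X_H\ge\mu_H/2$ and $X_{H_u}\le2(1+pn)\mu_H$ for every $u$. In that event,
$$\mathcal N_H(G_{n,p})\ge\frac{p^en^v}{2\,v!},\qquad D=\frac{\sum_uX_{H_u}}{X_H}\le4v(1+pn).$$
Proposition 4 completes the proof. ∎

## 6. The hypotheses in Spiro's statement

**The range of $p$.** The bound in (2) equals $p^en^v(pn)^{-ae/b}$, while $\mathbb E\,\mathcal N_H(G_{n,p})\le p^en^v$. By Markov's inequality, (1) and (2) fail along any subsequence on which $pn\to0$. The printed hypothesis $pn\log n\to\infty$ allows this, for example with $p=1/(n\sqrt{\log n})$.

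The proof in [12] uses the Chernoff bound to obtain maximum degree at most $2pn$, so $pn/\log n\to\infty$ is evidently intended. Theorem 1 covers the whole range $pn=\Omega(1)$. It therefore covers every sequence $p$ allowed by the printed hypotheses for which the conclusion is true.

**The empty root set.** The definition in [12] does not explicitly exclude $R=\emptyset$, but the statements need this exclusion. Suppose that $R=\emptyset$, $H=T$ and $b/a=\rho(T)=(v-1)/v$. Then (2) asserts that there are $\Omega(1/p)$ copies of $T$ in a graph with fewer than $\ell$ copies, which is false when $p\to0$. The case $T=K_2$ contradicts (1).

For all larger rootless trees, (1) does hold when $pn=\Omega(1)$, and it follows from Theorem 1. Applied to an edge rooted at one end, the theorem gives a subgraph of bounded degree with $\Omega(n)$ edges, and hence a matching with $\Omega(n)$ edges. A matching contains no tree on three or more vertices. Since $a/b>1$ for a rootless tree, the bound in (1) is $n(pn)^{1-a/b}=O(n)$, so this matching suffices.
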